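\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Dc}{\overline{\mathbb D}}

\begin{document}

\title{Which master stability regions can distributed delay coupling produce?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which stability regions the master stability function of an oscillator network can have when the delay distribution is varied, while the oscillators and the coupling strength are kept fixed. In the unit disc of coupling eigenvalues, and apart from the points $0$ and $1$, a compact conjugation-symmetric set $A$ can be made stable and a compact set $B$ unstable if and only if $B$ meets neither $A$ nor a hole of $A$. The distribution can be taken arbitrarily close to a uniform one. The result holds for every stable limit cycle with weak, non-degenerate coupling, and for Stuart-Landau oscillators in an explicit parameter range, which is sharp for real coupling without shear. It yields any number of stability islands, delay distributions that synchronize a prescribed list of networks and desynchronize another, and cluster or splay states with prescribed unstable modes.
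\end{abstract}

\section{Introduction}

Whether coupled oscillators synchronize depends on their individual dynamics and on the way they are connected \cite{PRK01}. The {\it master stability function} (MSF) of Pecora and Carroll \cite{PC98} separates these two ingredients. The dynamics defines a stability region in the complex plane, and synchrony is stable when the transverse eigenvalues of the coupling matrix lie in that region. The method was carried over to discrete delays \cite{DJD04,CHO10}, and then to distributed delays by Kyrychko, Blyuss and Sch\"oll \cite{KBS14}. They derived a characteristic equation for Stuart-Landau oscillators, solved it numerically for uniform and gamma distributions, and observed that a wider uniform distribution often gives a larger region. Later work has included inhibitory nodes \cite{WIL14} and, for a discrete delay, networks with unequal degrees \cite{BMM26}.

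Much less is known about the shapes that stability regions can take. In several settings they are very simple. For phase oscillators with one delay, stability does not depend on the topology \cite{ES03}, and if the unwrapped phases are averaged over a delay distribution, only its mean matters \cite{WET12}. For one long delay the region is asymptotically a disc \cite{FYDS10}. On the other hand, disconnected regions have been found in particular models with discrete delay \cite{KEA12}, distributed delay \cite{WIL14} and adaptive coupling \cite{BER21}. The closest general result that we know of is due to Duan, Chen and Huang \cite{DCH09}. For every $n$ they constructed a node of dimension $2(n-1)$ and a coupling scheme for which a synchronized equilibrium is stable on $n$ disjoint real intervals. For a given node, the number of intervals in their construction is limited by its dimension.

In this paper we solve the inverse problem for the MSF of \cite{KBS14}. We fix the oscillator, which may be two-dimensional, the coupling scheme and the coupling strength. Theorem~\ref{main} then gives a necessary and sufficient condition for the existence of a delay distribution that makes one set of eigenvalues stable and another unstable. It controls the position and shape of the region in the complex plane, as well as the number of its components. The only obstruction is that a stability region has no holes.

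The absence of holes is a form of Vesentini's theorem on the subharmonicity of the spectral radius \cite{VES68}; the main contribution here is the converse. Its proof draws on two earlier ideas. One is that a wide distribution averages out the transmitted oscillation \cite{WIL14}. The other, from robust control, is that stability for a set of gains means that an analytic function omits a set of values, which can be arranged by conformal mapping \cite{TAN80}. Related design problems concern the phase interaction function \cite{KOR08} and the spectrum of the network \cite{FWD18}.

The paper is organized as follows. Section 2 states the main theorem, proves the necessity of its condition, and checks its hypotheses for weak coupling. Section 3 treats Stuart-Landau oscillators. In Section 4 we construct the kernels and compute their MSF, which completes the proof. Section 5 applies the result to particular topologies and to cluster and splay states, and Section 6 discusses its scope.

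\section{Master stability function}

We study the network of \cite{KBS14},
\begin{equation}\label{net}
\dot x_k=F(x_k)+\sigma\sum_{j=1}^N G_{kj}H\left[\int_0^\infty g(t')x_j(t-t')\,dt'-x_k(t)\right],\qquad k=1,\ldots,N.
\end{equation}
Here $x_k\in\mathbb R^d$, $F$ is of class $C^2$, and $\sigma$ and the matrix $H$ are real, with any coupling phase included in $H$. The kernel $g$ is a probability measure on $[0,\infty)$, written as a density, with Laplace transform $\hat g$. The matrix $G$ has non-negative entries and unit row sums, so its eigenvalues lie in the closure $\Dc$ of the open unit disc $\mathbb D$. We put
\[
C=\sigma H,\qquad F_0(x)=F(x)-Cx.
\]

Let $x_k=u(\Omega t)$ be a periodic synchronized solution, with $\Omega>0$ and $u(\phi)$ non-constant and $2\pi$-periodic. Its master stability equation is
\begin{equation}\label{mse}
\dot\zeta=DF_0(u(\Omega t))\zeta+\nu C\int_0^\infty g(t')\zeta(t-t')\,dt',\qquad\nu\in\mathbb C.
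\end{equation}
A number $\Lambda$ is a Floquet exponent if (\ref{mse}) has a non-zero solution $e^{\Lambda t}v(\Omega t)$ with $2\pi$-periodic $v$. Equivalently, the operator
\begin{equation}\label{M}
\mathcal M(\Lambda,\nu)=\Omega\partial_\phi+\Lambda-DF_0(u)-\nu C\mathcal G(\Lambda),\qquad
\mathcal G(\Lambda)e^{in\phi}=\hat g(\Lambda+in\Omega)e^{in\phi},
\end{equation}
is not invertible. It maps the Sobolev space $H^1$ of periodic $\mathbb C^d$-valued functions to $L^2$ and is Fredholm of index zero. Exponents are defined modulo $i\Omega$, and $\|\mathcal G(\Lambda)\|_{L^2\to L^2}\le1$ for $\re\Lambda\ge0$.

We call $\nu$ {\it stable} if there is no exponent with $\re\Lambda\ge0$, and {\it unstable} if there is one with $\re\Lambda>0$. Both properties are invariant under $\nu\mapsto\bar\nu$. For a kernel of bounded support they mean $M(\nu)<0$ and $M(\nu)>0$, where $M(\nu)=\sup\re\Lambda$ is the MSF. At $\nu=1$ there is always the periodic solution $u'(\Omega t)$. We call the synchronized solution {\it longitudinally stable} if at $\nu=1$ the multiplier $1$ is algebraically simple and all other multipliers lie in $\mathbb D$.

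For kernels of bounded support, these notions decide nonlinear stability. A periodic orbit of a delay equation is orbitally exponentially stable if its trivial multiplier is algebraically simple and the others lie in $\mathbb D$, and it is unstable if a multiplier lies outside $\Dc$ \cite{HVL93,DGVW95}. Bringing $G$ to triangular form shows that the multipliers of the network, with multiplicities, are those of (\ref{mse}) at the eigenvalues of $G$. Thus $G$ need not be diagonalizable, as was noted without delay in \cite{NM06}.

Our hypotheses do not involve the kernel. Let $\Pi v$ be the mean of $v$ over a period, and let $\langle y,v\rangle=(2\pi)^{-1}\int_0^{2\pi}y^Tv\,d\phi$.

\medskip
\noindent{\bf (H1)} The equation $\Omega_0u_0'=F_0(u_0)+C\Pi u_0$ has a non-constant $2\pi$-periodic solution with $\Omega_0>0$. The linear equation $\Omega_0v'=DF_0(u_0)v$, which is solved by $u_0'$, has the algebraically simple multiplier $1$, and its other multipliers lie in $\mathbb D$.

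\medskip
\noindent Let $Z$ be the periodic solution of the adjoint equation with $\langle Z,u_0'\rangle=1$. Define $\mathcal B_\kappa:H^1\times\mathbb C\to L^2\times\mathbb C$ by
\[
\mathcal B_\kappa(v,\alpha)=\big(\Omega_0v'-DF_0(u_0)v-\kappa C\Pi v+\alpha u_0',\ \langle Z,v\rangle\big).
\]
This operator has index zero. Pairing its first component with $Z$ shows that $\mathcal B_0$ is injective, and hence invertible.

\medskip
\noindent{\bf (H2)} $\mathcal B_\kappa$ is invertible for all $|\kappa|\le1$.

\medskip
\noindent Write $Z_\kappa(y)$ for the $\alpha$-component of $\mathcal B_\kappa^{-1}(y,0)$, so that $Z_0(y)=\langle Z,y\rangle$ and $Z_\kappa(u_0')=1$. Given an integer $n_0\ge1$ and an angle $\varphi$, let $\mathcal R$ multiply the harmonics $e^{\pm in_0\phi}$ by $e^{\mp i\varphi}$ and remove all other harmonics.

\medskip
\noindent{\bf (H3)} For some $n_0$ and $\varphi$, the number $a(\kappa)=Z_\kappa(C\mathcal Ru_0')$ is non-zero for all $|\kappa|\le1$.

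\medskip
\noindent Since $a(0)$ is real, we may assume $a(0)>0$, replacing $\varphi$ by $\varphi+\pi$ if necessary. In words, a node that receives only the mean of its input oscillates stably, this mean feedback is not too strong, and the phase responds to some harmonic of the input. These conditions hold whenever the coupling is weak and has a non-trivial effect on the phase.

\begin{proposition}\label{weak}
Let $\dot x=F(x)$ have a periodic orbit $u_*(\Omega_*t)$ whose trivial multiplier is simple and whose other multipliers lie in $\mathbb D$. Let $Z_*$ be its normalized adjoint solution, and suppose that the phase interaction function $\Gamma(\vartheta)=\langle Z_*,Hu_*(\cdot-\vartheta)\rangle$ is not constant. Then there is $\sigma_0>0$ such that {\rm(H1)--(H3)} hold for $0<|\sigma|<\sigma_0$.
\end{proposition}

\begin{proof}
The equation in (H1) reads $\Omega u'=F(u)-\sigma H(u-\Pi u)$. We add the phase condition $\langle Z_*,u-u_*\rangle=0$. At $\sigma=0$ the derivative with respect to $(u,\Omega)$ is the invertible operator $\mathcal B_0$ of the uncoupled orbit. The implicit function theorem therefore gives $(u_0,\Omega_0)$ for small $\sigma$, and continuity of the multipliers gives (H1). As $\sigma\to0$, the operators $\mathcal B_\kappa$ converge to that invertible operator uniformly in $|\kappa|\le1$, which gives (H2). Moreover, uniformly in $\kappa$,
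\[
a(\kappa)/\sigma\to\langle Z_*,H\mathcal Ru_*'\rangle=2\re\big(in_0e^{-i\varphi}\Gamma_{n_0}\big),\qquad\mbox{where }\Gamma(\vartheta)=\sum_n\Gamma_ne^{-in\vartheta}.
\]
Since $\Gamma$ is not constant, the limit is non-zero for suitable $n_0$ and $\varphi$.
\end{proof}

For a compact set $A\subset\mathbb C$, let $\hull(A)$ be the union of $A$ and its {\it holes}, that is, the bounded components of $\mathbb C\setminus A$. We call a set {\it symmetric} if it is invariant under complex conjugation.

\begin{theorem}\label{main}
Fix $F$, $H$ and $\sigma$ satisfying {\rm(H1)--(H3)}. Let $A\subset\Dc$ be compact and symmetric, and let $B\subset\Dc\setminus\{0,1\}$ be compact. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $B\cap\hull(A)=\emptyset$.
\item[\rm(ii)] For some kernel and some periodic synchronized solution, every point of $B$ is unstable and no point of $A$ is unstable.
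\item[\rm(iii)] For every $\varepsilon>0$ there are $\tau>0$ and a kernel supported in $[0,2\tau]$, with $|2\tau g(t')-1|\le\varepsilon$ on this interval, for which {\rm(\ref{net})} has a longitudinally stable periodic synchronized solution with $\|u-u_0\|_\infty+|\Omega-\Omega_0|\le\varepsilon$ and
\[
M<0\ \mbox{ on }(A\cup\{0\})\setminus\{1\},\qquad M>0\ \mbox{ on }B.
\]
\end{itemize}
\end{theorem}

The coupling strength is chosen before $A$ and $B$ and does not depend on them. Clearly (iii) implies (ii), and Section 4 shows that (i) implies (iii). That (ii) implies (i) is the following lemma, which does not use (H1)--(H3).

\begin{lemma}\label{holes}
For any kernel and any periodic synchronized solution, if no point of a compact set $A$ is unstable, then no point of $\hull(A)$ is unstable.
\end{lemma}

\begin{proof}
Suppose that a hole $O$ of $A$ contains an unstable point. Taking the $L^2$ inner product of $\mathcal Mv=0$ with $v$ gives $\re\Lambda\le\|DF_0(u)\|_\infty+|\nu|\,\|C\|$ for every exponent with $\re\Lambda>0$. Since exponents are defined modulo $i\Omega$, their real part attains a maximum $\mu>0$ as $\nu$ ranges over $\overline O$. The set $O_\mu$ of those $\nu$ at which it is attained is compact. It lies in $O$, because $\partial O\subset A$.

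Let $\Lambda_*$ be an exponent at $\nu_*\in O_\mu$ with $\re\Lambda_*=\mu$. The operator $\mathcal M$ is holomorphic for $\re\Lambda>0$. By Lyapunov-Schmidt reduction, the exponents near $(\Lambda_*,\nu_*)$ are the zeros of a holomorphic determinant. By maximality of $\mu$, this determinant does not vanish identically in $\Lambda$ at $\nu_*$. For $\nu$ near $\nu_*$ it thus has a fixed number $k\ge1$ of zeros near $\Lambda_*$, whose sum is holomorphic in $\nu$. The real part of the sum is at most $k\mu$, with equality at $\nu_*$, and so is constant. Hence $O_\mu$ is open. A non-empty subset of $\mathbb C$ cannot be both open and compact.
\end{proof}

\section{Coupled Stuart-Landau oscillators}

For the principal example of \cite{KBS14},
\begin{equation}\label{SL}
\dot z_k=(\lambda+i\omega)z_k-(1+i\gamma)|z_k|^2z_k+Ke^{i\theta}\sum_{j=1}^NG_{kj}\left[\int_0^\infty g(t')z_j(t-t')\,dt'-z_k\right],
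\end{equation}
with $K>0$, the hypotheses can be checked without assuming weak coupling. Put
\[
\tilde\lambda=\lambda-K\cos\theta,\qquad\tilde\omega=\omega-K\sin\theta,\qquad\omega_0=\tilde\omega-\gamma\tilde\lambda.
\]
Then $F_0(z)=(\tilde\lambda+i\tilde\omega)z-(1+i\gamma)|z|^2z$, and $C$ is multiplication by $Ke^{i\theta}$.

\begin{theorem}\label{SLthm}
{\rm(a)} Hypotheses {\rm(H1)--(H3)} hold for {\rm(\ref{SL})} if
\begin{equation}\label{SLcond}
\tilde\lambda>0,\qquad K^2(\tilde\lambda^2+\tilde\omega^2)<\omega_0^2(4\tilde\lambda^2+\omega_0^2).
\end{equation}
{\rm(b)} If $\tilde\lambda<0$ and $|\gamma|\le\sqrt3$, then every $\nu$ with $|\nu|<|\tilde\lambda|/K$ is stable, for all kernels and all periodic synchronized solutions. In this case {\rm(i)} does not imply {\rm(ii)}.
\end{theorem}

\begin{proof}
(a) Condition (\ref{SLcond}) implies $\omega_0\ne0$. After conjugating (\ref{SL}) if necessary, we have $\Omega_0=\omega_0>0$. The function $u_0=re^{i\phi}$ with $r^2=\tilde\lambda$ has zero mean and solves the equation in (H1). Its multipliers are $1$ and $e^{-4\pi r^2/\Omega_0}$, so (H1) holds.

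Write the complexified perturbation $(\delta z,\delta\bar z)$ as $(e^{i\phi}w_1,e^{-i\phi}w_2)$, and put $b=(1+i\gamma)r^2$. The operator $\Omega_0\partial_\phi-DF_0(u_0)-\kappa C\Pi$ acts on the $k$-th harmonic of $(w_1,w_2)$ by the matrix
\[
\begin{pmatrix}
ik\Omega_0+b-\kappa Ke^{i\theta}\delta_{k,-1}&b\\
\bar b&ik\Omega_0+\bar b-\kappa Ke^{-i\theta}\delta_{k,1}
\end{pmatrix}.
\]
For $|k|\ge2$ the determinant is $ik\Omega_0(2r^2+ik\Omega_0)\ne0$. For $k=\pm1$ it is
\[
\pm i\Omega_0(2r^2\pm i\Omega_0)-\kappa Ke^{\mp i\theta}(\tilde\lambda\pm i\tilde\omega),
\]
which is non-zero for $|\kappa|\le1$ by (\ref{SLcond}). The function $u_0'$ belongs to the harmonic $k=0$. So if $\mathcal B_\kappa(v,\alpha)=0$, then $v$ also belongs to that harmonic, $\Pi v=0$, and $\mathcal B_0(v,\alpha)=0$. This proves (H2). Finally, $n_0=1$ and $\varphi=\theta$ give $C\mathcal Ru_0'=Ku_0'$, so that $a(\kappa)=K$.

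(b) The derivative of the cubic term is $\xi\mapsto-(1+i\gamma)(2|z|^2\xi+z^2\bar\xi)$. Its quadratic form is at most $-(2-\sqrt{1+\gamma^2})|z|^2|\xi|^2\le0$. Hence the symmetric part of $DF_0$ is at most $\tilde\lambda$. If $\mathcal Mv=0$ with $v\ne0$ and $\re\Lambda\ge0$, the inner product with $v$ gives $0\le\re\Lambda\le\tilde\lambda+K|\nu|$.
\end{proof}

For $\gamma=\theta=0$ and $0<\lambda\le|\omega|$, which covers all the parameter sets used in \cite{KBS14}, the threshold is therefore sharp. Theorem~\ref{main} applies for every $0<K<\lambda$, and its conclusion fails for every $K>\lambda$.

It remains to explain why $B$ excludes two points. Instability at $\nu=1$ would destroy synchrony on every network. The point $\nu=0$ is special because the delayed term then drops out of (\ref{mse}). To see the effect, take a rotating wave $re^{i\Omega t}$ of (\ref{SL}) with any kernel, and put $\beta=Ke^{i\theta}\hat g(i\Omega)$, so that $r^2=\tilde\lambda+\re\beta$. With $b=(1+i\gamma)r^2$, its characteristic function is
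\[
\big[\Lambda+b+\beta-\nu Ke^{i\theta}\hat g(\Lambda+i\Omega)\big]\big[\Lambda+\bar b+\bar\beta-\nu Ke^{-i\theta}\hat g(\Lambda-i\Omega)\big]-|b|^2.
\]
At $\nu=0$ this is a quadratic with linear coefficient $2(\tilde\lambda+2\re\beta)$, which is positive if $2K<\tilde\lambda$. Instability at $0$ then means $2\re(b\bar\beta)+|\beta|^2<0$. In that case the value at $\Lambda=0$, namely $(1-\nu)[2\re(b\bar\beta)+(1-\nu)|\beta|^2]$, is negative for all $\nu\in[0,1)$, and there is a positive real root. So for such waves the point $0$ cannot be destabilized without the whole interval $[0,1)$.

\section{Computation of master stability function for designed kernels}

We now prove that (i) implies (iii). The kernel will be a wide uniform distribution carrying a small ripple, tuned to a harmonic of the oscillation. The uniform part averages the oscillation out, and the ripple restores a weak interaction between the phases. The envelope $h$ of the ripple may change sign even though the kernel is positive. We shall show that the characteristic equation then reduces to $\nu f(s)=1$, where $f$ is the Laplace transform of $h$. The first task is therefore to find an $f$ that takes and omits the right values.

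Let $\mathbb C_+=\{\re s>0\}$, and let $U(s)=(1-e^{-s})/s$ be the transform of the uniform density on $[0,1]$. There is $c_0>0$ such that
\begin{equation}\label{U}
|U(s)|\le1-c_0\min\{1,\re s+|s|^2\},\qquad s\in\overline{\mathbb C}_+.
\end{equation}
Near $0$ this follows from $\log U(s)=-s/2+s^2/24+O(s^4)$, and elsewhere from $|U(s)|<1$ and $|U(s)|\le2/|s|$.

\begin{lemma}\label{design}
Let $A$ and $B$ satisfy {\rm(i)}. There are an integer $J$ and a bounded real function $h$, supported in $[0,J]$, whose Laplace transform $f$ has the following properties.
\begin{itemize}
\item[\rm(a)] $f(0)=1$ and $f=UQ$, where $Q$ is entire and bounded on $\re s\ge-1$.
\item[\rm(b)] $|f(s)|\le1-c_1(\re s+|s|^2)$ for $s\in\overline{\mathbb C}_+$, $|s|\le\delta_1$, with some $c_1,\delta_1>0$.
\item[\rm(c)] $\nu f(s)\ne1$ for $\nu\in A\cup\{0,1\}$ and $s\in\overline{\mathbb C}_+\setminus\{0\}$.
\item[\rm(d)] For each $\nu\in B$, the equation $\nu f(s)=1$ has a root in $\mathbb C_+$.
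\end{itemize}
\end{lemma}

\begin{proof}
We repeatedly use a consequence of Rouch\'e's theorem and compactness:
\begin{quote}
$(*)$ If holomorphic functions $f_n$ converge locally uniformly on a domain to a non-constant function, then any compact subset of the image of the limit lies in the image of $f_n$ for all large $n$.
\end{quote}
Choose $\nu_*\in(0,1)\setminus B$, which is possible since $B$ is compact and $0\notin B$. The set $E=\hull(A)\cup\{0,1,\nu_*\}$ is compact, symmetric, contained in $\Dc$ and disjoint from $B$, and its complement is connected. Therefore
\[
W=\{0\}\cup\{w\ne0:\ 1/w\notin E\}
\]
is a symmetric plane domain. It contains $\mathbb D$ and the compact set $B^*=\{1/\nu:\nu\in B\}$, and it omits $1$ and $1/\nu_*$. To obtain (c) and (d), it suffices that $f$ maps $\overline{\mathbb C}_+\setminus\{0\}$ into $W$ and that $f(\mathbb C_+)\supset B^*$.

By the uniformization theorem \cite{AHL73}, a plane domain omitting two points has a unique holomorphic universal covering $\Phi:\mathbb D\to W$ with $\Phi(0)=0$ and $\Phi'(0)>0$. By uniqueness and symmetry, $\Phi$ has real Taylor coefficients. As $\Phi$ is open and onto, $B^*\subset\Phi(r_1\mathbb D)$ for some $r_1<1$. By $(*)$, a Taylor polynomial $P$ of $\xi\mapsto\Phi(r_1\xi)$ of high enough degree satisfies
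\[
P(0)=0,\qquad P(\Dc)\subset W,\qquad P(\mathbb D)\supset B^*.
\]

Next we pass from the disc to the half-plane. Let $\psi(s)=c(1-e^{-s})^2U(s)$, with $c>0$ chosen so that the maximum of $|\psi|$ on $\overline{\mathbb C}_+$ is $1$. Since $\psi\to0$ at infinity, this maximum is attained at a point $iy_0$ of the imaginary axis. For integers $p\ge1$ put $\psi_p(s)=e^{-ps}\psi(s)$. Along a subsequence $p\to\infty$, the functions $\xi\mapsto\psi_p(iy_0+\xi/p)$ converge locally uniformly to a unimodular multiple of $e^{-\xi}$. This limit maps $\mathbb C_+$ onto $\mathbb D\setminus\{0\}$. As $P(0)=0\notin B^*$, property $(*)$ gives a $p$ for which $f_1=P\circ\psi_p$ satisfies
\[
f_1(\mathbb C_+)\supset B^*,\qquad f_1(\overline{\mathbb C}_+)\subset P(\Dc)\subset W,\qquad|f_1(s)|\le c_2|s|^2\ \mbox{ for }|s|\le1.
\]

Finally, we set
\[
f(s)=f_1(s)+U(qs)
\]
with a large integer $q$. Fix $\delta\in(0,1]$ with $c_2\delta^2\le c_0/2$. If $q\ge2c_2/c_0$, then $c_2|s|^2\le\frac12c_0\min\{1,q|s|^2\}$ for $|s|\le\delta$. Thus (\ref{U}) gives
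\[
|f(s)|\le1-\tfrac12c_0\min\{1,q(\re s+|s|^2)\},\qquad s\in\overline{\mathbb C}_+,\ |s|\le\delta.
\]
This proves (b), and shows that $f(s)\in\mathbb D\subset W$ for these $s$ other than $0$. On the rest of $\overline{\mathbb C}_+$ we have $|U(qs)|\le2/(q\delta)$. Since $P(\Dc)$ is a compact subset of $W$, here too $f(s)\in W$ when $q$ is large. This proves (c), and (d) follows from $(*)$ for large $q$.

Property (a) holds because $P(0)=0$ and $U(qs)=U(s)\,q^{-1}\sum_{j=0}^{q-1}e^{-js}$. Both $\psi_p$ and $U(qs)$ are transforms of real step functions of bounded support in $[0,\infty)$, and powers of $\psi_p$ correspond to convolutions. Hence $h$ is real, bounded and of bounded support.
\end{proof}

We fix $h$ and $f$, and introduce a small amplitude $\eta>0$. Consider the equation
\begin{equation}\label{orbit}
\Omega u'=F_0(u)+C(\Pi+\eta\mathcal R)u,\qquad\langle Z,u-u_0\rangle=0.
\end{equation}
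At $\eta=0$ its derivative with respect to $(u,\Omega)$ is $\mathcal B_1$. By (H2) it has a real solution with $\|u-u_0\|_{H^1}+|\Omega-\Omega_0|=O(\eta)$. Put $T=2\pi/\Omega$, and for an integer $L\ge1$ define
\begin{equation}\label{kernel}
g(t')=\frac1{JLT}\left[1+2\eta J\,h\!\left(\frac{t'}{LT}\right)\cos(n_0\Omega t'-\varphi)\right],\qquad0\le t'\le2\tau=JLT,
\end{equation}
with $g=0$ elsewhere. For small $\eta$ we have $|2\tau g-1|\le\min\{1,\varepsilon\}$ on $[0,2\tau]$, and the closeness of $(u,\Omega)$ to $(u_0,\Omega_0)$ required in (iii) holds.

In terms of the rescaled exponent $s=LT\Lambda$,
\[
\hat g(\Lambda+in\Omega)=U\big(J(s+2\pi iLn)\big)+\eta e^{-i\varphi}f\big(s+2\pi iL(n-n_0)\big)+\eta e^{i\varphi}f\big(s+2\pi iL(n+n_0)\big).
\]
Let $\re s\ge-1$ and $|\im s|\le\pi L$. For an integer $k\ne0$ we have $|s+2\pi iLk|\ge\pi L$. By Lemma~\ref{design}(a), both $f(s+2\pi iLk)$ and $U(J(s+2\pi iLk))$ are then $O(\min\{1,|s|\}/L)$, uniformly in $k$. Therefore
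\begin{equation}\label{G}
\mathcal G(\Lambda)=U(Js)\Pi+\eta f(s)\mathcal R+\mathcal E(s),\qquad\|\mathcal E(s)\|_{L^2\to L^2}\le c_3\,\frac{\min\{1,|s|\}}L.
\end{equation}
In particular, $\mathcal G(0)=\Pi+\eta\mathcal R$ exactly. So $g$ has unit mass, and $u(\Omega t)$ is a synchronized solution of (\ref{net}) for every $L$. The next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{spec}
For every sufficiently small $\eta>0$ and all $L\ge L_0(\eta)$, this solution is longitudinally stable, $M<0$ on $(A\cup\{0\})\setminus\{1\}$, and $M>0$ on $B$.
\end{proposition}

\begin{proof}
It suffices to consider $\re\Lambda\ge0$, $|\im\Lambda|\le\Omega/2$ and $|\nu|\le1$. We choose a small radius $\rho<\Omega_0/4$ first, then $\eta$, and then $L$.

\smallskip
{\it Step 1. There are no exponents with $|\Lambda|\ge\rho$.}
In this range $\Omega\partial_\phi+\Lambda-DF_0(u)$ has an inverse that is uniformly bounded on $L^2$, once $\eta$ is small enough. For large $\re\Lambda$ this follows by taking inner products. On the remaining compact set it follows from (H1) and continuity. By (\ref{G}) and Lemma~\ref{design}(a), $\|\mathcal G(\Lambda)\|=O(1/(\rho L))$. Hence $\mathcal M(\Lambda,\nu)$ is invertible for large $L$.

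\smallskip
{\it Step 2. Reduction to a scalar equation.}
By compactness, (H2) and (H3) hold on a slightly larger disc $|\kappa|\le1+\delta_0$, on which $|a(\kappa)|\ge a_0>0$. Choose $\delta_2\in(0,1)$ such that $\kappa=\nu U(Js)$ belongs to this disc on the set
\[
\mathcal P=\{|s|\le\delta_2,\ |\nu-1|\le\delta_2\}.
\]
Let $\mathcal N$ be the union of $\mathcal P$ and $\{\re s\ge0,\ |s|\le\rho LT,\ |\nu|\le1\}$. On $\mathcal N$, by (\ref{G}), the operator
\[
\mathcal B(s,\nu)(v,\alpha)=\big(\mathcal M(\Lambda,\nu)v+\alpha u',\ \langle Z,v\rangle\big)
\]
differs from $\mathcal B_\kappa$ by $O(\rho+\eta+1/L)$, with a constant independent of these three parameters. When they are small, $\mathcal B$ has a uniformly bounded inverse, holomorphic in $(s,\nu)$. Let $\mathcal Z(y)$ be the $\alpha$-component of $\mathcal B^{-1}(y,0)$. Then $\mathcal Z(u')=1$, and we may assume that
\begin{equation}\label{aL}
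a_L(s,\nu)=\mathcal Z(C\mathcal Ru')\quad\mbox{satisfies}\quad|a_L(s,\nu)-a(\kappa)|\le a_0/4\quad\mbox{on }\mathcal N.
\end{equation}
From now on $\rho$ and $\eta$ are fixed, and constants may depend on them but not on $L$.

The exponents in $\mathcal N$ are exactly the zeros of $\Delta=\mathcal Z(\mathcal Mu')$. To see this, note that $\langle Z,u'\rangle\ne0$, and write $\mathcal B^{-1}(\mathcal Mu',0)=(w,\Delta)$. If $\Delta=0$, then $u'-w$ is a non-zero null vector of $\mathcal M$. Conversely, a non-zero null vector $v$ has $\langle Z,v\rangle\ne0$, because $\mathcal B$ is injective. Scaling it so that $\langle Z,u'-v\rangle=0$ gives $\mathcal B(u'-v,0)=(\mathcal Mu',0)$, and so $\Delta=0$. The same argument shows that the null space is at most one-dimensional.

Differentiating (\ref{orbit}) gives $\Omega u''=DF_0(u)u'+\eta C\mathcal Ru'$. Since $\Pi u'=0$, we obtain from (\ref{M}) and (\ref{G})
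\begin{equation}\label{Delta}
\Delta=\Lambda+\eta a_L(s,\nu)\,[1-\nu f(s)]-\nu\mathcal Z\big(C\mathcal E(s)u'\big).
\end{equation}
Dividing by $\eta a_L\ne0$, we arrive at the characteristic equation
\begin{equation}\label{char}
\chi(s,\nu):=1-\nu f(s)+s\,e_L(s,\nu)=0,\qquad|e_L|\le c_4/L\ \mbox{ on }\mathcal N.
\end{equation}
The function $e_L$ is holomorphic, and it is real when $s$ and $\nu$ are real.

\smallskip
{\it Step 3. There are no exponents with $R\le|s|\le\rho LT$.}
As $s\to\infty$ in $\overline{\mathbb C}_+$, both $f(s)$ and $\kappa$ tend to zero. Since $a(0)\ge a_0$, (\ref{aL}) gives an $R$, independent of $L$, such that $\re[a_L(1-\nu f)]\ge a_0/2$ for $|s|\ge R$. Then (\ref{Delta}) yields $\re\Delta\ge\eta a_0/2-O(1/L)>0$.

\smallskip
{\it Step 4. There are no exponents with $0<|s|\le\delta_3$.}
Here $\delta_3\le\min\{\delta_1,\delta_2/2\}$ is small and independent of $L$. Suppose that $\chi(s,\nu)=0$ with $s\in\overline{\mathbb C}_+$, $|s|\le\delta_3$ and $|\nu|\le1$. Then $\nu=(1+se_L)/f(s)$, so $|\nu-1|\le c_5|s|$, and we take $c_5\delta_3\le\delta_2/2$. Cauchy's estimates on $\mathcal P$ give $e_L(s,\nu)=e_L(0,1)+O(|s|/L)$. Since $e_L(0,1)$ is real,
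\[
|f(s)|\ge\re[\nu f(s)]=1+e_L(0,1)\re s+O(|s|^2/L)\ge1-\frac{c_6}L(\re s+|s|^2).
\]
For $L>c_6/c_1$ this contradicts Lemma~\ref{design}(b), unless $s=0$.

\smallskip
{\it Step 5. Stability on $A$.}
Let $\nu\in A\cup\{0,1\}$, $s\in\overline{\mathbb C}_+$ and $\delta_3\le|s|\le R$. On this compact set $|1-\nu f(s)|$ has a positive lower bound, by Lemma~\ref{design}(c). Hence $\chi\ne0$ there for large $L$. Also $\chi(0,\nu)=1-\nu$. Together with Steps 1, 3 and 4, this shows that $M<0$ on $(A\cup\{0\})\setminus\{1\}$, and that at $\nu=1$ the only exponent with $\re\Lambda\ge0$ is $0$, modulo $i\Omega$.

\smallskip
{\it Step 6. The trivial multiplier is simple.}
Its eigenspace is spanned by $u'$, by Step 2. A generalized eigenvector would give a solution $tu'(\Omega t)+v(\Omega t)$ of (\ref{mse}) with periodic $v$, that is,
\[
\mathcal M(0,1)v+\partial_\Lambda\mathcal M(0,1)u'=0.
\]
Subtracting a multiple of $u'$ from $v$, we may assume $\langle Z,v\rangle=0$. At $(s,\nu)=(0,1)$ we then have $\mathcal B(v,0)=(\mathcal Mv,0)$, so $\mathcal Z(\mathcal Mv)=0$. As $\mathcal M(0,1)u'=0$, it follows that $\partial_\Lambda\Delta=\mathcal Z(\partial_\Lambda\mathcal M\,u')=0$ at this point. But $f'(0)\le-c_1$ by Lemma~\ref{design}(b). Thus $\partial_s\chi(0,1)=-f'(0)+e_L(0,1)>0$ for large $L$, which is a contradiction.

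\smallskip
{\it Step 7. Instability on $B$.}
For $\nu_0\in B$, Lemma~\ref{design}(d) gives a closed disc in $\mathbb C_+$ that contains a zero of $1-\nu_0f$ and has no zero on its boundary. By (\ref{char}) and Rouch\'e's theorem, $\chi(\cdot,\nu)$ has a zero in this disc for all $\nu\in\Dc$ near $\nu_0$ and all large $L$. Finitely many such neighbourhoods cover $B$.
\end{proof}

\section{Stability of synchronized, cluster and splay states}

We first restate Theorem~\ref{main} in terms of the stability region $S=\{\nu\in\Dc:M(\nu)<0\}$.

\begin{corollary}\label{regions}
Assume {\rm(H1)--(H3)}. Let $A\subset\Dc$ be compact and symmetric with connected complement, and let $V$ be any open neighbourhood of $A\cup\{0,1\}$. For some kernel there is a longitudinally stable synchronized solution with
\[
A\setminus\{1\}\subset S\subset V.
\]
In particular, $S$ can have arbitrarily many connected components.
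\end{corollary}

\begin{proof}
Apply (iii) with $B=\Dc\setminus V$. For the last statement, take $A$ finite and let $V$ be a union of small disjoint discs.
\end{proof}

Since a finite set has no holes, a single kernel can also sort networks according to their spectra.

\begin{corollary}\label{networks}
Assume {\rm(H1)--(H3)}. Let $\mathcal S$ and $\mathcal U$ be finite families of coupling matrices of arbitrary sizes, each having $1$ as a simple eigenvalue. Suppose that every matrix in $\mathcal U$ has an eigenvalue, other than $0$ and $1$, which is not an eigenvalue of any matrix in $\mathcal S$. Then there are a kernel and a periodic synchronized solution that is orbitally exponentially stable on every network in $\mathcal S$ and unstable on every network in $\mathcal U$.
\end{corollary}

\begin{proof}
Let $A$ be the union of the spectra in $\mathcal S$, and let $B$ contain one of the stated eigenvalues for each matrix in $\mathcal U$. Then apply (iii).
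\end{proof}

Apart from the eigenvalue $0$, the spectral condition cannot be weakened. A network whose eigenvalues all occur in stable networks has no unstable exponent.

As an illustration, consider the following five topologies with $N=7$, all taken from \cite{KBS14}. Their transverse eigenvalues, for $k=1,\ldots,6$, are
\begin{center}
\begin{tabular}{lll}
 & without self-feedback & with self-feedback\\
uni-directional ring & $e^{2\pi ik/7}$ & $\frac12(1+e^{2\pi ik/7})$\\
bi-directional ring & $\cos(2\pi k/7)$ & $\frac13(1+2\cos(2\pi k/7))$\\
all-to-all & $-1/6$ &
\end{tabular}
\end{center}
These five sets are pairwise disjoint and do not contain $0$. Hence each of the $32$ ways of declaring these networks stable or unstable is realized by some kernel. In the examples of \cite{KBS14} the uni-directional rings were the hardest to synchronize, but for a suitable kernel they are the only stable networks of the five.

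The size of a network can be selected in the same way. The eigenvalue $e^{2\pi i/N}$ occurs in a uni-directional ring of size $N'$ only if $N$ divides $N'$. So, for every $n$, there is a kernel for which the ring of size $N\in\{2,\ldots,n\}$ synchronizes stably exactly when $N$ is prime.

Finally, consider the Stuart-Landau network (\ref{SL}) on a uni-directional ring, with $G_{k,k+1}=1$. Its cluster and splay states have the form \cite{CHO10,KBS14}
\[
z_k=re^{i(\Omega t+2\pi mk/N)},\qquad m\in\{0,\ldots,N-1\}.
\]
We label their perturbation modes by $j=0,\ldots,N-1$, corresponding to the eigenvalues $\nu_j=e^{2\pi ij/N}$.

\begin{corollary}\label{splay}
Assume {\rm(\ref{SLcond})}. Fix $m$ and a set $I\subset\{1,\ldots,N-1\}$ invariant under $j\mapsto N-j$. For some kernel there is a longitudinally stable state with index $m$ whose transverse modes are unstable for $j\in I$ and stable for $j\notin I$. Taking $I=\emptyset$, any one cluster or splay state can be made orbitally exponentially stable.
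\end{corollary}

\begin{proof}
The substitution $z_k=e^{2\pi imk/N}y_k$ turns the state into a synchronized one. It leaves $F_0$ unchanged and replaces $C$ by multiplication by $Ke^{i\theta'}$, where $\theta'=\theta+2\pi m/N$. The proof of Theorem~\ref{SLthm}(a) is independent of the phase of $C$, provided $\varphi$ is set equal to it. So Theorem~\ref{main} applies with $A=\{\nu_j:j\notin I\}$ and $B=\{\nu_j:j\in I\}$. Equation (\ref{orbit}) is solved, after a shift of phase, by the rotating wave with $r^2=\tilde\lambda+\eta K$ and frequency $\tilde\omega-\gamma r^2$. The solution therefore has the required form.
\end{proof}

\section{Discussion}

We have characterized the pairs of compact sets that the master stability function of a distributed delay network can separate. Away from the eigenvalues $0$ and $1$, symmetry and the absence of holes are the only constraints. This holds for each fixed oscillator and coupling satisfying (H1)--(H3), including two-dimensional Stuart-Landau oscillators with (\ref{SLcond}).

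All the prescribed behaviours occur among kernels whose density, and hence every moment, differs from that of a wide uniform distribution by an arbitrarily small relative amount. The trends with width and mean delay reported in \cite{KBS14} therefore describe particular families of kernels. For a general wide distribution, its component at the oscillation frequency or a harmonic can decide stability on its own.

The result has several limitations. The construction gives no useful bound on the delay range, and the exponents that it places are of order $1/\tau$, so the predicted behaviour may develop slowly. As always with a master stability function, the conclusions are local and concern one synchronized solution, which may coexist with others. We have not classified the kernels for which $\nu=0$ is unstable, nor the Stuart-Landau parameters covered by neither part of Theorem~\ref{SLthm}. Negative link weights, which move eigenvalues outside the unit disc, are also not treated. A natural next question is how long the delays must be to separate two given sets of eigenvalues.

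\end{document}
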